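\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{observation}{Observation}

\title{A linear kernel for the unrooted hybridization number of arbitrarily many phylogenetic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The unrooted hybridization number of a collection of phylogenetic trees is the smallest reticulation number $k$ of an unrooted network that displays all of them. In 2018 van Iersel et al.\ proved that for two binary trees it equals the TBR distance, so that computing it is fixed-parameter tractable. Their work left the case of three or more trees open. We settle this case by giving two reduction rules that preserve $k$ and, for $k\geq 2$, leave at most $15k-15$ taxa, however many trees there are. The bound is tight for these rules, already for three trees. It follows that an optimal network can be found in time $2^{O(k\log k)}$ plus a polynomial, and that there is a polynomial-time $O(\log k)$-approximation algorithm. The proof combines the unrooted generators and breakpoints of Kelk and Linz with a rewiring argument that takes the place of agreement forests. For nonbinary trees of maximum degree $\Delta\geq 4$ the same approach leaves at most $6(\Delta-1)(k-1)$ taxa.
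\end{abstract}

\section{Introduction}

Different genes sampled from one set $X$ of taxa often support different phylogenetic trees. A standard way to reconcile these trees is to embed them all in a \emph{phylogenetic network} with as few reticulations as possible. Since the root of a tree is hard to infer, van Iersel, Kelk, Stamoulis, Stougie and Boes~\cite{unrooted} introduced the version of this problem in which the trees and the network are unrooted. Its optimum $k$ is the \emph{unrooted hybridization number}.

For two binary trees the problem is well understood. There $k$ equals the tree bisection and reconnection (TBR) distance~\cite{unrooted}, which is NP-hard to compute but has a kernel with $28k$ taxa~\cite{AS}. Kelk and Linz~\cite{KL19} sharpened the analysis of this kernel to $15k-9$, and further reduction rules gave $11k-9$~\cite{KL20} and $9k-8$~\cite{KLM}.

For three or more trees, we know of no earlier kernel or fixed-parameter algorithm. This contrasts with the rooted problem, which has a kernel with $20k^2$ taxa for any number of binary trees~\cite{IL}, and with the root-uncertain problem, which is fixed-parameter tractable (FPT) for any number of binary trees~\cite{unrooted}. There are two obstacles.

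First, the rules for two trees are justified by \emph{agreement forests}, and these no longer capture the problem when there are three trees. The three trees on four taxa have an agreement forest with just two components, but no network with one reticulation displays them all. Thus the recent kernel for agreement forests of many trees~\cite{KMI} concerns a different problem. Second, a rooted network with $k$ reticulations displays at most $2^k$ binary trees, while an unrooted one obeys no such bound. For large $n$, a cycle with $n$ attached leaves displays $n$ trees to which neither the subtree nor the chain reduction of~\cite{AS} applies. These rules therefore give no kernel even for $k=1$.

In this article we overcome both obstacles. We reduce any collection of binary trees in polynomial time to one with the same hybridization number $k$ and at most $\max\{5,15k-15\}$ taxa (Theorem~\ref{t:kernel}). Hence the problem is FPT in $k$ alone. For two trees the bound of~\cite{KLM} is smaller when $k\geq2$; the point of ours is that it holds for any number of trees.

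Our starting point is the idea of Kelk and Linz~\cite{KL19}. An optimal network consists of a \emph{generator} with $3(k-1)$ sides to which the taxa are attached, and every displayed tree has at most one \emph{breakpoint} on each side. They count the breakpoints, and that count grows with the number of trees. We instead shorten the entire sequence of taxa on a side, even if every tree breaks it in a different place. For two trees, particular broken chains were already reduced in~\cite{KL20} by means of agreement forests. Our new ingredient is a rewiring of the network (Lemma~\ref{l:rewire}). We add one side to carry the whole sequence, and pay for it by deleting a vertex that no tree needs any longer. The chain arguments for rooted networks~\cite{IL,IKS} find a suitable existing side by the pigeonhole principle, and so keep $\Theta(k)$ taxa of a chain. Rewiring needs only five.

Section~\ref{sec:tight} shows that the bound is attained for every $k\geq 2$. Section~\ref{sec:alg} derives exact algorithms, for the reticulation number and for the level, and an $O(\log k)$-approximation. Section~\ref{sec:nonbinary} extends the kernel to nonbinary trees. We close with some questions that remain.

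\section{Preliminaries}

\noindent{\bf Trees and networks.} Let $X$ be a finite set of at least three \emph{taxa}. For a connected graph $H=(V,E)$, put $r(H)=|E|-|V|+1$. This is the dimension of the cycle space of $H$. A \emph{network} on $X$ is a simple connected graph $N$ whose vertices of degree one (the \emph{leaves}) are the elements of $X$ and whose other vertices have degree three. Its \emph{reticulation number} is $r(N)$, and it is a \emph{tree} on $X$ if $r(N)=0$. Thus all trees are binary until Section~\ref{sec:nonbinary}. We also regard a single vertex and a single edge as trees on one and two taxa. Two taxa with the same neighbor form a \emph{cherry}.

For a tree $T$ on $X$ and $Y\subseteq X$, the \emph{restriction} $T|Y$ is the minimal subtree of $T$ that contains $Y$, with its degree-2 vertices suppressed. We write $T-y$ for $T|(X-\{y\})$. A \emph{collection} $\cT$ on $X$ is a non-empty finite family of trees on $X$, and $\cT|Y$ and $\cT-y$ are defined tree by tree. A structure is \emph{common} if it is present in every tree of $\cT$.

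\medskip
\noindent{\bf Unrooted hybridization number.} A network $N$ \emph{displays} $T$ if it contains a subdivision of $T$ in which every taxon represents itself. A cherry of $N$ is then a cherry of $T$. We write $h(\cT)$ for the minimum of $r(N)$ over all networks on $X$ that display every tree of $\cT$.

\medskip
\noindent{\sc Unrooted Hybridization Number (UHN)}\\
{\bf Input.} A collection $\cT$ of trees on $X$.\\
{\bf Output.} A network $N$ on $X$ that displays $\cT$ and has $r(N)=h(\cT)$.

\medskip
The following routine lemma lets us work with graphs that are not quite networks.

\begin{lemma}\label{l:clean}
Let $H$ be a simple connected graph of maximum degree at most three in which the elements of $X$ are vertices of degree one. In polynomial time one can compute a network $N$ on $X$ with $r(N)\leq r(H)$ that displays every tree on $X$ with a subdivision in $H$.
\end{lemma}

\begin{proof}
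While some vertex $z\notin X$ has degree at most two, delete it and, if it had two non-adjacent neighbors, join them. This preserves the assumptions and does not increase $r$. A subdivision that uses $z$ passes through it from one neighbor to the other. Being acyclic, it does not use an edge between these neighbors, so it can be rerouted along that edge.\qed
\end{proof}

\noindent Applying the lemma to a network on $X$, with $Y$ as the set of taxa, gives
\begin{equation}\label{eq:mono}
h(\cT|Y)\leq h(\cT)\qquad\text{for all } Y\subseteq X \text{ with } |Y|\geq 3.
\end{equation}

\noindent{\bf Generators.} Let $N$ be a network without cherries. Deleting its leaves gives a connected graph with all degrees two or three, whose degree-2 vertices are the neighbors of the taxa. If this graph is not a cycle, suppressing its degree-2 vertices gives a cubic multigraph. Following~\cite{KL19}, we call it the \emph{generator} of $N$ and call its edges \emph{sides}. A cubic multigraph satisfies $2|E|=3|V|$, which yields the next observation.

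\begin{observation}[\cite{KL19}]\label{o:gen}
Let $N$ be a network without cherries and let $k=r(N)$. Either $k=1$ and the taxa are attached along a cycle, or $k\geq 2$ and they are attached along the $3(k-1)$ sides of the generator.
\end{observation}

\noindent{\bf Frames and loose chains.} Let $C=(x_1,\ldots,x_n)$, $n\geq 2$, be a sequence of distinct taxa. Its \emph{ends} are $x_1$ and $x_n$, and its other taxa are \emph{inner}. The \emph{comb} of $C$ consists of a path $q_1,\ldots,q_n$ and the edges $\{q_j,x_j\}$ for $1\leq j\leq n$.

Let $Y$ be a set of taxa with distinct $a,b\in Y$. A \emph{frame} on $Y$ with ends $a,b$ is either a tree on $Y$, or a pair of trees whose taxon sets partition $Y$ and separate $a$ from $b$. Let $F$ be such a frame, and suppose that $x_1=a$, that $x_n=b$ and that no inner taxon of $C$ is in $Y$. To \emph{insert} $C$ into $F$, proceed as follows.
\begin{enumerate}
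\item Remove the labels from the vertices $a$ and $b$ of $F$, and identify these vertices with the vertices $q_1$ and $q_n$ of the comb of $C$, respectively.
\item If $F$ is connected, choose $i\in\{1,\ldots,n-1\}$ and delete the edge $\{q_i,q_{i+1}\}$. We call $i$ the \emph{breakpoint}.
\item Suppress all degree-2 vertices.
\end{enumerate}
The result is a tree. We call $C$ a \emph{loose chain} of $T$ if $T$ can be obtained in this way. A loose chain without a breakpoint is a chain in the usual sense~\cite{AS,KL19}. With breakpoint $i$, it consists of two pendant caterpillars, on $x_1,\ldots,x_i$ and on $x_n,\ldots,x_{i+1}$, which may be far apart in $T$. For a common loose chain, the frame and the breakpoint may differ from tree to tree, and we fix one choice for each tree. The following facts can be read off from the three steps.

\begin{observation}\label{o:loose}
Let $T$ be obtained by inserting $C=(x_1,\ldots,x_n)$ into $F$.
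\begin{enumerate}[(i)]
\item The neighbor in $T$ of an inner taxon $x_j$ is $q_j$, with two exceptions when there is a breakpoint $i$. If $x_i$ is inner, it forms a cherry with $x_{i-1}$ at $q_{i-1}$. If $x_{i+1}$ is inner, it forms a cherry with $x_{i+2}$ at $q_{i+2}$.
\item Unless $j$ is the breakpoint, $x_j$ and $x_{j+1}$ have distance at most three in $T$.
\item Each component of $F$ is the restriction of $T$ to the taxa of that component. The corresponding minimal subtrees of $T$ are disjoint and avoid $q_2,\ldots,q_{n-1}$.
\item If $y$ is inner, then $T-y$ is obtained by inserting $C$, with $y$ omitted, into the same frame $F$. The break, if there is one, separates the remaining taxa of $C$ as before.
\item For $2\leq m\leq n$, the sequence $(x_1,\ldots,x_m)$ is a loose chain of $T$. The rest of the comb becomes part of its frame.
\end{enumerate}
\end{observation}

\noindent{\bf Reductions.} We use two rules. The first is the subtree reduction of~\cite{AS}, applied one taxon at a time.

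\medskip
{\bf Cherry reduction.} If $|X|\geq 4$ and $\{x,y\}$ is a common cherry, replace $\cT$ by $\cT-y$.

\medskip
{\bf Loose chain reduction.} Let $(x_1,\ldots,x_6)$ be a common loose chain in which no two inner taxa form a common cherry. Reverse it if necessary so that
\begin{equation}\label{eq:orient}
\text{some tree has no breakpoint, or has breakpoint $3$ or $5$.}
\end{equation}
Replace $\cT$ by $\cT-x_2$.

\medskip
Condition~\eqref{eq:orient} can always be met. If every tree had breakpoint $2$ or $4$, then $\{x_3,x_4\}$ would be a common cherry, and reversal turns breakpoint $1$ into breakpoint $5$. We call $\cT$ \emph{reduced} if neither rule applies. A reduced collection on at least four taxa has no common cherry, and hence no common loose chain of length six.

\section{A linear kernel for any number of binary trees}\label{sec:kernel}

We first bound the size of a reduced collection and then prove that the rules preserve $h$. The next lemma is the breakpoint observation of~\cite{KL19} in our terminology.

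\begin{lemma}\label{l:side}
Let $q_1,\ldots,q_n$, $n\geq 3$, be a path in a network $N$ such that each $q_j$ is adjacent to a taxon $x_j$. Then $C=(x_1,\ldots,x_n)$ is a loose chain of every tree displayed by $N$.
\end{lemma}

\begin{proof}
Let $D$ be a subdivision of a tree $T$ in $N$. It contains every edge $\{q_j,x_j\}$. It omits at most one edge of the path, because the vertices between two omitted edges would be disconnected from $x_1$. Remove from $D$ all edges of the comb of $C$, and all vertices of the comb except $q_1$ and $q_n$. These two vertices now have degree at most one. What remains is connected if $D$ omitted an edge of the path. Otherwise it has two components, one containing $q_1$ and one containing $q_n$. Label $q_1$ and $q_n$ by $x_1$ and $x_n$, and suppress degree-2 vertices. This gives a frame. Inserting $C$ into it, with the break at the omitted edge if there is one, gives $T$.\qed
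\end{proof}

\begin{lemma}\label{l:size}
If $\cT$ is a reduced collection on $X$ and $k=h(\cT)$, then $|X|\leq\max\{5,15k-15\}$.
\end{lemma}

\begin{proof}
Assume that $|X|\geq 4$, and let $N$ be a network that displays $\cT$ with $r(N)=k$. Since $\cT$ has no common cherry, $N$ has no cherry, and Observation~\ref{o:gen} applies. By Lemma~\ref{l:side}, six consecutive taxa on the cycle or on a side would form a common loose chain. Hence $|X|\leq 5$ if $k=1$, and $|X|\leq 5\cdot 3(k-1)$ if $k\geq 2$.\qed
\end{proof}

We now come to the rewiring argument. Below, $N\setminus s$ is the graph $N$ with the vertex $s$ deleted, and a subdivision of a frame consists of disjoint subdivisions of its components.

\begin{lemma}\label{l:rewire}
Let $N$ be a network on the disjoint union of $Y$ and $I$ such that no two taxa of $I$ form a cherry of $N$. Let $a,b\in Y$ be distinct, let $w\in I$, and let $s$ be the neighbor of $w$. Let $\cF$ be a non-empty family of frames on $Y$ with ends $a,b$, each of which has a subdivision in $N\setminus s$. Finally, let $C$ be any sequence of at least three distinct taxa from $a$ to $b$ with no inner taxon in $Y$.

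Then there is a network $N'$ with $r(N')\leq r(N)$ that displays every tree obtained by inserting $C$ into a frame of $\cF$. It can be computed from $N$, $I$, $w$ and $C$ in polynomial time.
\end{lemma}

\begin{proof}
Let $N^+$ be $N$ with the edge $\{a,b\}$ added, so that $r(N^+)=r(N)+1$. Let $K$ be the component of $N^+\setminus s$ that contains this edge. A subdivision of a frame together with $\{a,b\}$ is connected. Therefore $K$ contains all the given subdivisions, and in particular all of $Y$.

We claim that some cycle of $N^+$ is not contained in $K$. Suppose otherwise. Then $s$ lies on no cycle, so $N^+\setminus s$ has three components. These are $K$, the single vertex $w$, and an acyclic component $K'$ whose taxa all belong to $I$. Thus $s$, $w$ and $K'$ form a pendant subtree of $N$ with all its leaves in $I$. A non-leaf vertex of this subtree that is farthest from $s$, possibly $s$ itself, is adjacent to two taxa of $I$. This contradicts the assumption on cherries and proves the claim.

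By the claim, the cycle space of $K$ is a proper subspace of that of $N^+$. Hence $r(K)\leq r(N)$. In $K$, remove the labels of $a$, $b$ and any taxa of $I$. Replace the edge $\{a,b\}$ by the comb of $C$, identifying the two ends of its path with the former vertices $a$ and $b$. The resulting graph $H$ is simple and connected, has maximum degree three, and satisfies $r(H)=r(K)$.

Let $T$ be obtained by inserting $C$ into $F\in\cF$. The subdivision of $F$ together with the comb, less the edge at the breakpoint if there is one, is a subdivision of $T$ in $H$. Lemma~\ref{l:clean} applied to $H$ gives $N'$.\qed
\end{proof}

\begin{lemma}\label{l:safe}
Let $\cS$ be obtained from $\cT$ by one cherry or loose chain reduction. From any network $N$ that displays $\cS$ one can compute, in polynomial time, a network $N'$ that displays $\cT$ and has $r(N')\leq r(N)$. In particular, $h(\cS)=h(\cT)$.
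\end{lemma}

\begin{proof}
The last statement follows from the first and~\eqref{eq:mono}. For the cherry reduction, subdivide the edge of $N$ at $x$ and attach $y$ to the new vertex.

For the loose chain reduction, let $C=(x_1,\ldots,x_6)$, so that $\cS=\cT-x_2$, and let $F_T$ be the frame of $T\in\cT$. We check the assumptions of Lemma~\ref{l:rewire} for
$$a=x_1,\quad b=x_6,\quad I=\{x_3,x_4,x_5\},\quad w=x_4,\quad \cF=\{F_T:T\in\cT\}.$$
By Observation~\ref{o:loose}(iv), $T-x_2$ is obtained by inserting $(x_1,x_3,x_4,x_5,x_6)$ into $F_T$. We denote the path of the comb of this sequence by $q_1,q_3,q_4,q_5,q_6$.

First, a cherry of $N$ is a cherry of every $T-x_2$. Observation~\ref{o:loose}(i) gives the following for the three pairs in $I$.
\begin{itemize}
\item The pair $\{x_3,x_5\}$ is never a cherry of $T-x_2$.
\item The pair $\{x_3,x_4\}$ is a cherry of $T-x_2$ only if $C$ has breakpoint $1$, $2$ or $4$ in $T$. By~\eqref{eq:orient}, this fails for some $T$.
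\item The pair $\{x_4,x_5\}$ is a cherry of $T-x_2$ only if $C$ has breakpoint $3$ or $5$ in $T$, and then it is also a cherry of $T$. By the assumption of the rule, this fails for some $T$.
\end{itemize}
Hence no two taxa of $I$ form a cherry of $N$.

Second, let $s$ be the neighbor of $x_4$ in $N$, let $T\in\cT$, and let $D$ be a subdivision of $T-x_2$ in $N$. By Observation~\ref{o:loose}(i), the neighbor $v$ of $x_4$ in $T-x_2$ is $q_3$, $q_4$ or $q_5$. By part~(iii), the minimal subtrees of $T-x_2$ that correspond to the components of $F_T$ are disjoint and avoid both $v$ and $x_4$. The corresponding subtrees of $D$ thus form a subdivision of $F_T$ that is disjoint from the path of $D$ representing the edge $\{v,x_4\}$. This path contains $s$. So $F_T$ has a subdivision in $N\setminus s$.

Lemma~\ref{l:rewire}, applied with the full sequence $C$, now gives $N'$.\qed
\end{proof}

Our main result follows from these lemmas.

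\begin{theorem}\label{t:kernel}
Let $\cT$ be a collection of any number of unrooted binary phylogenetic trees on $X$, and let $k=h(\cT)$. In polynomial time, and without knowing $k$, one can compute a set $X'\subseteq X$ such that
$$h(\cT|X')=k\qquad\text{and}\qquad |X'|\leq\max\{5,\,15k-15\}.$$
Moreover, any network that displays $\cT|X'$ can be turned in polynomial time into one that displays $\cT$, without increasing the reticulation number.
\end{theorem}

\begin{proof}
Apply the two rules until neither applies. Each application removes a taxon. By Lemmas~\ref{l:size} and~\ref{l:safe}, it only remains to find common loose chains of length six in polynomial time.

There are at most $|X|^6$ candidate sequences. Fix one of them and a tree $T$, and let $Y$ be the set of all taxa other than its inner ones. By Observation~\ref{o:loose}(iii), a frame for $T$ is either $T|Y$, or the pair of restrictions to the two parts into which some edge of $T$ divides $Y$. We try each of these frames with each breakpoint and compare the result with $T$.\qed
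\end{proof}

\section{Tight instances with three trees}\label{sec:tight}

We next show that Lemma~\ref{l:size} cannot be improved for any $k\geq 2$. As in~\cite{KL19}, the trees are obtained by cutting the sides of a suitable generator.

We need a loopless cubic multigraph $G_k$ on $2k-2$ vertices whose edges split into perfect matchings $M_1,M_2,M_3$, any two of which form a Hamiltonian cycle. Let $G_2$ consist of three parallel edges. To obtain $G_{k+1}$ from $G_k$, replace a vertex by a triangle, and put each edge of the triangle in the same matching as the edge that leaves the opposite corner. Each of the three Hamiltonian cycles then extends through all corners of the triangle.

Obtain a network $N_k$ by attaching five taxa along each side of $G_k$. It has $15k-15$ leaves and $r(N_k)=k$. With indices taken modulo three, let $B_i$ be a spanning tree of $G_k$ obtained by deleting $M_i$ and one edge of $M_{i+1}$. A side in $M_i$ belongs to $B_{i+1}$ but not to $B_i$. Obtain a tree $S_i$ from $N_k$ by cutting every side outside $B_i$ between its second and third taxon and suppressing degree-2 vertices. Put $\cS_k=\{S_1,S_2,S_3\}$.

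\begin{lemma}\label{l:tight}
For $k\geq 2$, the collection $\cS_k$ is reduced.
\end{lemma}

\begin{proof}
A taxon on a side of $B_i$ is in no cherry of $S_i$. Every side belongs to some $B_i$, so there is no common cherry.

In each $S_i$, every vertex of $G_k$ has degree three and is adjacent to no leaf. Thus taxa on different sides have distance at least four in each $S_i$. A common loose chain of length six would contain two consecutive taxa on different sides, and one of them, say $x$, would be inner. By Observation~\ref{o:loose}(ii), every $S_i$ has its break between these two taxa. By part~(i), $x$ is then in a cherry of every $S_i$, which contradicts the first paragraph.\qed
\end{proof}

\begin{theorem}\label{t:tight}
For every $k\geq 2$ there is a reduced collection of three trees with hybridization number $k$ and exactly $15k-15$ taxa.
\end{theorem}

\begin{proof}
The network $N_k$ displays $\cS_k$, so $h(\cS_k)\leq k$. Lemmas~\ref{l:size} and~\ref{l:tight} give $15k-15\leq\max\{5,15h(\cS_k)-15\}$, so $h(\cS_k)\geq k$.\qed
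\end{proof}

\section{Exact and approximation algorithms}\label{sec:alg}

In this section, $\mathrm{poly}$ denotes a polynomial in $|X|$ and $|\cT|$.

\begin{theorem}\label{t:fpt}
For any number of binary trees, UHN can be solved in time $2^{O(k\log k)}+\mathrm{poly}$, where $k=h(\cT)$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{t:kernel} and discard repeated trees. There are now $O(k)$ taxa, and hence at most $2^{O(k\log k)}$ trees. For $j=0,1,2,\ldots$, list all networks on $X'$ with reticulation number $j$, and stop at the first one that displays all the trees. This happens when $j=k$. Each listed network has $2|X'|+2j-2=O(k)$ vertices and maximum degree three, so $2^{O(k\log k)}$ networks are listed. The trees displayed by one of them are found by inspecting its $2^{O(k)}$ edge subsets. Finally, lift the optimal network to $\cT$ by Theorem~\ref{t:kernel}.\qed
\end{proof}

The \emph{level} of a network is the largest value of $r(B)$ over its biconnected components $B$. The usual decomposition along common clusters (see~\cite{BSTW}) extends Theorem~\ref{t:fpt} to this measure.

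\begin{corollary}
For any number of binary trees, a displaying network of minimum level $\ell$ can be found in time $2^{O(\ell\log\ell)}|X|+\mathrm{poly}$.
\end{corollary}

\begin{proof}
Suppose that $X$ has a partition into sets $A$ and $B$ of size at least two that are separated by an edge in every tree. Choose $a\in A$ and $b\in B$, and consider $\cT|(A\cup\{b\})$ and $\cT|(B\cup\{a\})$. Both have minimum level at most $\ell$, since the operations in Lemma~\ref{l:clean} do not increase the level. Conversely, given networks for both, delete $b$ from the first and $a$ from the second, and join their former neighbors. The result displays $\cT$, and its level is the larger of the two levels. Repeating this step leaves at most $|X|$ collections without such a partition.

For one of these, take a displaying network $N$ of minimum level and, subject to this, with fewest vertices. Suppose that a cut edge joins two non-leaf vertices. One of the two parts it separates contains at most one taxon. We could delete that part or replace it by its taxon, and Lemma~\ref{l:clean} would give a smaller network. So there is no such edge. Since all degrees are at most three, all cycles of $N$ lie in one biconnected component, and the level of $N$ is $r(N)$. Hence the minimum level of this collection equals its hybridization number, and Theorem~\ref{t:fpt} applies.\qed
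\end{proof}

Because the reductions do not depend on $k$, they can also be used for approximation. We need a small network that displays every tree. Rooted networks of this kind were constructed by Bordewich and Semple~\cite{BS}. For completeness we give a short unrooted construction. It uses the theorem of Bene\v{s}~\cite{Benes}: for every power of two $m$, there is an explicit network of $O(m\log m)$ switches, each with two inputs and two outputs, that can realize every bijection between its $m$ inputs and $m$ outputs.

\begin{lemma}\label{l:universal}
For $|X|=n$, one can construct in polynomial time a network on $X$ with reticulation number $O(n\log n)$ that displays every tree on $X$.
\end{lemma}

\begin{proof}
Take the smallest Bene\v{s} network with at least $2n-3$ inputs and replace each switch by a copy of $K_{2,2}$. In the resulting graph, the inputs and outputs have degree two and all other vertices have degree three. Every bijection between inputs and outputs is realized by vertex-disjoint paths.

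Join one taxon $x$ to an input and every other taxon to an output. Add $n-2$ new vertices, and join each to one output and two inputs. Use no input or output twice. Given a tree $T$ on $X$, direct it away from $x$ and identify its non-leaf vertices with the new vertices. Its $2n-3$ edges define a bijection from the used inputs to the used outputs. Routing this bijection gives a subdivision of $T$. Now apply Lemma~\ref{l:clean}.\qed
\end{proof}

\begin{theorem}\label{t:approx}
For any number of binary trees, one can compute in polynomial time a displaying network that is optimal if $k=h(\cT)\leq 1$ and has reticulation number $O(k\log k)$ otherwise.
\end{theorem}

\begin{proof}
Compute $X'$ by Theorem~\ref{t:kernel}. If $|X'|\leq 5$, solve $\cT|X'$ exactly. Otherwise $|X'|\leq 15k-15$, and we take the network of Lemma~\ref{l:universal} on $X'$. In both cases, lift the network to $\cT$.\qed
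\end{proof}

\section{A kernel for nonbinary trees}\label{sec:nonbinary}

We now allow the non-leaf vertices of the input trees to have any degree from $3$ to $\Delta$, where $\Delta\geq 4$. Networks remain binary. A tree $T'$ \emph{refines} $T$ if $T$ can be obtained from $T'$ by contracting edges between non-leaf vertices. A network \emph{displays} $T$ if it displays a binary refinement of $T$. For the rooted analogue, van Iersel, Kelk and Scornavacca~\cite{IKS} gave a kernel with $O(\Delta k^2)$ taxa. Our bound will be $O(\Delta k)$.

Write $p_T(x)$ for the neighbor of a taxon $x$ in $T$. We still call $\{x,y\}$ a cherry if $p_T(x)=p_T(y)$. Inequality~\eqref{eq:mono} and the cherry reduction remain valid, with the same proofs. Frames may now have nonbinary components, and insertion is defined as before.

Call a sequence $C$ of distinct taxa a \emph{soft chain} of $T$ if it can be cut into non-empty consecutive blocks $C_1,\ldots,C_m$, $m\geq 2$, such that
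\begin{enumerate}[(a)]
\item the taxa of each block $C_j$ have the same neighbor $u_j$ in $T$, and
\item for $1<j<m$, every neighbor of $u_j$ belongs to $C_j\cup\{u_{j-1},u_{j+1}\}$.
\end{enumerate}
We call $u_2,\ldots,u_{m-1}$ the \emph{middle vertices}. By (b), the vertices $u_j$ are distinct, except that $u_1=u_m$ is possible. A \emph{pivot} of a common soft chain with ends $a,b$ is a taxon $w$ of the chain such that $p_T(w)\notin\{p_T(a),p_T(b)\}$ for every $T\in\cT$.

\begin{lemma}\label{l:softside}
In the situation of Lemma~\ref{l:side}, suppose that $N$ displays $\cT$ and that $n\geq 2\Delta-1$. Then $C$ is a common soft chain of $\cT$ with pivot $x_\Delta$.
\end{lemma}

\begin{proof}
Each $T\in\cT$ is obtained from a subtree $D$ of $N$ by contracting edges between non-leaf vertices, and this contraction maps $q_j$ to $p_T(x_j)$. Cut $C$ into maximal runs of taxa with the same neighbor in $T$. Since $|X|>\Delta$, no vertex of $T$ is adjacent to more than $\Delta-1$ taxa. So $x_\Delta$ lies in neither the first nor the last run.

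Let $x_i,\ldots,x_j$ be a run other than the first and last, with neighbor $u$. The vertices of $D$ that are mapped to $u$ form a connected set. This set contains $q_i,\ldots,q_j$, but contains neither $q_{i-1}$ nor $q_{j+1}$ nor any taxon. It therefore equals $\{q_i,\ldots,q_j\}$, which gives~(b).\qed
\end{proof}

\begin{lemma}\label{l:softreduce}
Suppose that $\cT$ has no common cherry, and that we are given a common soft chain $C$ of length at least six with a pivot $w$. In polynomial time one can compute a collection $\cS$ with one taxon fewer, maximum degree at most $\Delta$, and $h(\cS)=h(\cT)$.
\end{lemma}

\begin{proof}
Let $a,b$ be the ends of $C$ and let $I$ be its set of inner taxa. We first refine the trees so that $C$ becomes a loose chain.

For $T\in\cT$, let $R$ be the forest that remains after deleting $I$ and the middle vertices. By (a) and (b), every component of $R$ contains $u_1$ or $u_m$. If $R$ has two components, then $u_1,\ldots,u_m$ is a path of $T$ that joins them. If $R$ is connected, then for some $j<m$ the middle vertices hang from $R$ along the two paths $u_1,\ldots,u_j$ and $u_m,\ldots,u_{j+1}$, one of which may be trivial.

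Let $F_T$ be the frame formed by the restrictions of $T$ to the taxon sets of the components of $R$. Obtain $T'$ by inserting $C$ into $F_T$, with the break between $C_j$ and $C_{j+1}$ if $R$ is connected. Then $T'$ has maximum degree at most $\Delta$. It also refines $T$. Indeed, if we attach the comb to $R$ itself, then $T$ is recovered by contracting the path edges within each block and the two edges that join the comb to $u_1$ and $u_m$. Let $\cT'$ be the collection of all $T'$. Then $h(\cT')\geq h(\cT)$, and $\cT'$ has no common cherry.

For the reverse inequality, let $N$ display $\cT$, and let $s$ be the neighbor of $w$ in $N$. Note that $N$ has no cherry. Let $D$ be a subdivision in $N$ of a binary refinement of $T$, and let $Z$ be the taxon set of a component of $R$. Since $p_T(w)$ is a middle vertex, the path from $w$ to this component enters it by an edge between two non-leaf vertices. A corresponding edge of $D$ separates $Z$ from $w$ and at least one further taxon, and hence from $s$. If $R$ has a second component, the same edge also separates $Z$ from the taxa of that component. Thus $N\setminus s$ contains a subdivision of a binary refinement of $F_T$. Inserting $C$ into this refinement gives a binary refinement of $T'$. Lemma~\ref{l:rewire} now yields $h(\cT')\leq r(N)$. So $h(\cT')=h(\cT)$.

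By Observation~\ref{o:loose}(v), the first six taxa of $C$ form a common loose chain of $\cT'$. Name them $(x_1,\ldots,x_6)$, in the direction required by~\eqref{eq:orient}, and put $\cS=\cT'-x_2$. All vertices of degree greater than three lie in the frames. Hence every binary refinement of $T'-x_2$ has the form $T''-x_2$, where $T''$ is a binary refinement of $T'$ with the same loose chain and breakpoint. Given a network that displays $\cS$, choose such a $T''$ for each tree and apply Lemma~\ref{l:safe} to these binary trees. This gives $h(\cT')\leq h(\cS)$, and equality follows from~\eqref{eq:mono}.\qed
\end{proof}

To find soft chains we use the \emph{circular ones} test of Booth and Lueker~\cite{BL}. Given subsets of a finite set, it finds in polynomial time a cyclic order in which each subset is an arc, or reports that none exists.

\begin{lemma}\label{l:softfind}
If $\cT$ has a common soft chain of length at least six with a pivot, then one can be found in polynomial time, regardless of $\Delta$.
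\end{lemma}

\begin{proof}
Try all choices of the two ends $a,b$ and of four inner taxa, one of which satisfies the condition for a pivot. Let $I$ be the smallest set that contains these four taxa and is, for every $T\in\cT$, a union of taxon sets of components of $T\setminus\{p_T(a),p_T(b)\}$. Put $Z=I\cup\{a,b\}$.

Suppose that the choice comes from a common soft chain $C$. By (b), a component that contains an inner taxon of $C$ is either a single taxon of the first or last block, or consists of consecutive middle vertices and their blocks. Hence all taxa of $I$ are inner taxa of $C$, and the subsequence of $C$ on $Z$ still satisfies (a) and (b) in every tree. It therefore suffices to decide whether $Z$ can be ordered as a common soft chain from $a$ to $b$.

For a non-leaf vertex $v$ of $T$, let $Z_v$ be the set of its neighbors in $Z$. The middle vertices must be those $v\notin\{p_T(a),p_T(b)\}$ with $Z_v\neq\emptyset$. By the choice of $I$, all taxa adjacent to such a vertex lie in $Z$. Reject the choice if a middle vertex has a non-leaf neighbor $u$ with $Z_u=\emptyset$. Otherwise, look for a cyclic order of $Z$ in which the following sets are arcs:
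\begin{itemize}
\item the pair $\{a,b\}$;
\item every non-empty set $Z_v$, in every tree;
\item every union $Z_u\cup Z_v$, where $v$ is a middle vertex and $u$ is a non-leaf neighbor of $v$.
\end{itemize}
Closing a common soft chain on $Z$ into a circle gives such an order. Conversely, cut such an order between $a$ and $b$, and take as blocks the maximal runs with the same neighbor. The taxa adjacent to $p_T(a)$ or $p_T(b)$ then form the first and last blocks, and the third condition gives~(b).\qed
\end{proof}

\begin{theorem}\label{t:nonbinary}
Let $\cT$ be a collection of any number of unrooted phylogenetic trees of maximum degree at most $\Delta$, where $\Delta\geq 4$, and let $k=h(\cT)$. In polynomial time one can compute a collection with hybridization number $k$, maximum degree at most $\Delta$, and at most
$$\max\{2\Delta-2,\;6(\Delta-1)(k-1)\}$$
taxa. In particular, computing $h(\cT)$ is FPT in $k+\Delta$.
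\end{theorem}

\begin{proof}
Apply the cherry reduction whenever possible, and otherwise apply Lemmas~\ref{l:softfind} and~\ref{l:softreduce}. Each step removes a taxon and preserves $h$. Suppose that at least four taxa remain when no step applies. Then an optimal network has no cherry. Since $2\Delta-1\geq 6$, Lemma~\ref{l:softside} shows that its cycle, or each of its sides, carries at most $2\Delta-2$ taxa. Observation~\ref{o:gen} gives the bound. The remaining instance can be solved by enumeration, as in Theorem~\ref{t:fpt}.\qed
\end{proof}

\section{Discussion}

For any number of binary trees, UHN is now known to have a kernel with linearly many taxa, an exact algorithm with running time $2^{O(k\log k)}+\mathrm{poly}$, and a polynomial-time $O(\log k)$-approximation. As in~\cite{IL,IKS}, we have measured kernels by their number of taxa. For a fixed number of trees this also bounds the total number of vertices by $O(k)$. In general we can only say that at most $2^{O(k)}$ distinct trees remain, since a network with $O(k)$ edges displays no more. We do not know whether the number of trees can be made polynomial in $k$.

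Theorem~\ref{t:tight} concerns our two rules only, and further rules may lower the constant, as they did for two trees~\cite{KL20,KLM}. It also remains to decide whether UHN has a single-exponential algorithm, whether it has a constant approximation ratio independent of the number of trees, and whether $\Delta$ can be dropped from the parameter in Theorem~\ref{t:nonbinary}. Finally, Lemma~\ref{l:rewire} relies on the freedom to add an edge between any two leaves. In a rooted network the new side could close a directed cycle, so the argument does not carry over directly to the rooted problem.

\end{document}
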